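\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\kind}{\operatorname{kind}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\step}{\operatorname{step}}
\newcommand{\enter}{\operatorname{enter}}
\newcommand{\port}{\operatorname{port}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\ly}{\mathsf{y}}

\begin{document}

\title{Optimal Approximate Self-Assembly of the Discrete Sierpinski Triangle}
\author{Claude}
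\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lathrop, Lutz, and Summers (2009) proved that the discrete Sierpinski triangle $\bS$ does not strictly self-assemble in the Tile Assembly Model, although a deformed copy of the same dimension does. Lutz and Shutters (2012) replaced the deformed copy by a superset, and showed that the error of any approximation has the full dimension $\log 3$.

Dimension does not distinguish an assembly with half of its tiles misplaced from an assembly with one tile in a million misplaced. This paper determines, up to a constant factor, the \emph{fraction} of tiles that must be misplaced. With $t$ tile types it is $\Theta(t^{-\log 3})$. The lower bound holds for every temperature and every finite seed. The upper bound is attained by a superset of $\bS$ that grows from a single tile in a directed system at temperature 2.

We also prove that every discrete self-similar fractal of dimension greater than 1 has a strictly self-assembling superset of the same dimension, and that for a connected fractal the fraction of extra tiles can be made arbitrarily small. Our constructions are verified with the self-describing circuits of Becker, Hader, and Patitz (2025).
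\end{abstract}

\section{Introduction}

A fractal spans a large region with little material. A process meant to manufacture one should therefore be judged by how much material it puts in the wrong place. This paper studies that quantity in the Tile Assembly Model of Winfree \cite{Winf98,RotWin00}, where square tiles of finitely many types attach, one at a time, to a structure growing from a seed.

The standard example is the discrete Sierpinski triangle $\bS$. It can be drawn as a pattern on a fully tiled quadrant \cite{Winf98}, and part of this pattern has been grown from DNA \cite{RoPaWi04}. Lathrop, Lutz, and Summers \cite{LLS} asked for \emph{strict} self-assembly, in which the tiles occupy exactly the target set. They proved that $\bS$ does not strictly self-assemble, and that a ``fibered'' triangle of the same zeta-dimension does. Patitz and Summers \cite{PS} extended fibering to the connected fractals whose generators contain their whole bottom row and left column. They asked for a dimension-preserving construction for a larger class \cite[Open Problem 3.3]{PSsurvey}.

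Fibers displace the stages of the fractal. Lutz and Shutters \cite{LS}, whose work is the closest to ours, avoided this by strictly self-assembling a \emph{superset} of $\bS$ of dimension $\log 3$. They also proved that every strictly self-assembling set differs from $\bS$ on a set of dimension at least $\log 3$. Kautz and Shutters \cite{KS} gave dimension-preserving approximations of generalized Sierpinski carpets. More recently, Becker, Hader, and Patitz \cite{Becker,BHP} showed that self-similar fractals with sufficiently well connected generators strictly self-assemble with no error at all. The triangle $\bS$ is not among them.

These results settle the dimension of the error in approximating $\bS$, but not its size. We measure size by the \emph{relative error} $\delta(X,\bS)$, the limiting number of points at which $X$ and $\bS$ differ per point of $\bS$. To our knowledge, it was not known that this error can be made arbitrarily small. We prove that it can, and we find the exact rate:
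\[
\inf\{\delta(X,\bS)\mid X\text{ strictly self-assembles with at most $t$ tile types}\}=\Theta\left(t^{-\log 3}\right).
\]
Equivalently, $\Theta(\varepsilon^{-1/\log 3})$ tile types are necessary and sufficient for relative error $\varepsilon$.

The negative half of this statement is proven in section 3. For systems with a unique terminal shape it is implicit in the argument of \cite{LS}. We give a short proof that needs no such hypothesis.

Our first positive result, in section 4, concerns an arbitrary discrete self-similar fractal $F$ of dimension $d>1$. We show that $F$ is contained in a strictly self-assembling \emph{scaffold} that is larger only by a constant factor. It follows that strict self-assembly approximates $F$ as closely as connected sets do. In particular, if $F$ is connected, then $t$ tile types suffice for a superset with relative error $O(t^{-(1-1/d)})$. This answers the question of Patitz and Summers when the resemblance that they ask for is measured by counting tiles. We make no claim about Hausdorff distance, because the scaffold, though sparse, crosses the holes of $F$.

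For $\bS$ this general bound is only $O(t^{-0.36})$. Our second positive result, in section 5, is the optimal bound $O(t^{-\log 3})$, where $\log 3\approx 1.585$. With $O(2^k)$ tile types we may now spend, on average, only a constant number of extra tiles on each copy of the $k^{\text{th}}$ stage. This does not pay for even one fiber along its side, so information has to travel through the fractal itself. We cut $\bS$ into triangles that shrink near large holes, and we use a single extra tile wherever two of them touch diagonally. The long connections then carry few distinct messages, and the connections that carry many messages are short.

\section{Preliminaries}

\subsection{Notation and Terminology}

The four unit vectors of $\Z^2$ form the set $U_2$, and they also name the sides of a tile. Two points are \emph{adjacent} if they differ by a unit vector, and \emph{connected} refers to this adjacency. We write $[m]=\{0,\ldots,m-1\}$, and $A\triangle B$ for symmetric difference. Logarithms are to base 2. The number $\rho(m)$ is the exponent of 2 in $m$, with $\rho(0)=\infty$. One piece of data \emph{determines} another if the second is a function of the first throughout the construction under discussion.

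\subsection{The Tile Assembly Model}

We use the model as presented in \cite{LLS}. A \emph{tile type} has on each side a \emph{glue}, consisting of a color and a strength in $\N$. Adjacent tiles whose abutting glues are equal bind with the strength of that glue. An \emph{assembly} at temperature $\tau$ is a partial map from $\Z^2$ to tile types in which the bonds across every cut have total strength at least $\tau$.

A \emph{tile assembly system} (TAS) is a triple $(T,\sigma,\tau)$, where $T$ is a finite set of tile types and $\sigma$ is a finite \emph{seed} assembly. A tile can attach at an empty location if it binds there with total strength at least $\tau$. The locations where some tile can attach form the \emph{frontier}. An assembly is \emph{produced} if it results from $\sigma$ by a finite or infinite sequence of attachments, and it is \emph{terminal} if, in addition, its frontier is empty. The TAS is \emph{directed} if it has just one terminal assembly. A set $X$ \emph{strictly self-assembles} in it if every terminal assembly has domain $X$.

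We call a TAS \emph{simple} if it is directed, its temperature is 2, and its seed is one tile at the origin.

\subsection{Self-Describing Circuits}

We specify tile sets with the following version of a device from \cite{Becker,BHP}.

\begin{definition}
A \emph{circuit} on a set $X\subseteq\Z^2$ containing the origin is a set of labeled arcs between adjacent points of $X$ such that
\begin{enumerate}
\item[(C1)] there is no infinite backward walk (hence no directed cycle), and
\item[(C2)] the origin has in-degree 0, and every other point has in-degree 1 or 2.
\end{enumerate}
The \emph{input} of a point is the set of pairs (side, label) of its incoming arcs, and its \emph{output} is the corresponding set for its outgoing arcs. The \emph{complexity} of the circuit is the number of distinct inputs. The circuit is \emph{self-describing} if
\begin{enumerate}
\item[(D1)] the input of a point determines its output, and
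\item[(D2)] the label of an arc determines the in-degree of its head.
\end{enumerate}
\end{definition}

\begin{lemma}\label{circuit}
If there is a self-describing circuit of complexity $t<\infty$ on $X$, then $X$ strictly self-assembles in a simple TAS with $t$ tile types.
\end{lemma}

\begin{proof}
Place a tile on each point of $X$. For an arc with direction $\vec u$ and label $\lambda$ whose head has in-degree $i$, give both abutting sides the color $(\vec u,\lambda)$ and the strength $2/i$. Give all other sides a fixed glue of strength 0. By (D1) and (D2), the resulting configuration $\alpha$ uses one tile type for each input. Let the seed be its tile at the origin.

Suppose that $\beta$ is a restriction of $\alpha$ whose domain contains the origin and is closed under taking predecessors. Every positive glue that $\beta$ exposes to an empty location $\vec m$ belongs to an arc with head $\vec m$. These glues have total strength 2 if $\vec m\in X$ and all predecessors of $\vec m$ are present, and less than 2 otherwise. In the first case $\alpha(\vec m)$ can attach, and any tile that attaches must match all these glues. Since colors record directions, they are input glues of that tile. Since their strengths sum to 2, they are its entire input. The tile is therefore $\alpha(\vec m)$.

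By induction, every produced assembly is such a restriction $\beta$. If $\beta\neq\alpha$, then by (C1) some missing point has all its predecessors present, so $\beta$ is not terminal.
\end{proof}

\subsection{Zeta-Dimension and Relative Error}

For $A\subseteq\Z^2$, let $A_{\le n}=\{(x,y)\in A\mid |x|+|y|\le n\}$. The \emph{zeta-dimension} of $A$ is $\limsup_n \log|A_{\le n}|/\log n$; see \cite{ZD}.

\begin{definition}
The \emph{relative error} of a set $X$ with respect to an infinite set $F$ is
\[
\delta(X,F)=\limsup_{n\to\infty}\frac{|(X\triangle F)_{\le n}|}{|F_{\le n}|}.
\]
\end{definition}

Let $c\ge2$ and $(0,0)\in G\subseteq[c]^2$. The \emph{discrete self-similar fractal} generated by $G$ is $F=\bigcup_i F_i$, where $F_0=\{(0,0)\}$ and $F_{i+1}=cF_i+G$. We write $g=|G|$ and $d=\log g/\log c$. Then $|F_i|=g^i$ and $|F_{\le n}|=\Theta(n^d)$, so $F$ has dimension $d$.

A \emph{$k$-cell} of $F$ is a square $c^k\vec q+[c^k]^2$ with $\vec q\in F$. The $k$-cells cover $F$, and each meets $F$ in a translate of $F_k$. Only $O(n)$ of them meet the line $x+y=n$, which gives the following.

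\begin{observation}\label{cells}
If $d>1$ and $k$ is fixed, then $(\Z^2)_{\le n}$ contains $(1+o(1))\,g^{-k}|F_{\le n}|$ of the $k$-cells of $F$.
\end{observation}

\subsection{The Standard Discrete Sierpinski Triangle $\bS$}

The triangle $\bS$, with stages $S_i$, is the fractal with $c=2$ and $G=\{(0,0),(1,0),(0,1)\}$. It consists of the $(x,y)\in\N^2$ whose binary expansions have no 1 in a common position. For such a point other than the origin, $(x-1,y)\in\bS$ exactly when $\rho(x)<\rho(y)$, and $(x,y-1)\in\bS$ exactly when $\rho(y)<\rho(x)$. This yields the following familiar description \cite{LLS,LS}.

\begin{observation}\label{tree}
The adjacency graph of $\bS$ is a tree whose edges lead north and east from the origin. The stage $S_i$ consists of the origin, two \emph{legs} of $2^i-1$ points along the axes, and recursively attached \emph{bars}: the $m^{\text{th}}$ point of a leg or bar carries a perpendicular bar of $2^{\rho(m)}-1$ points.
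\end{observation}

\section{Impossibility of Closer Approximation of $\bS$}

Lutz and Shutters \cite{LS} showed that a strictly self-assembling set must differ from $\bS$ in every sufficiently large cell. We show that any TAS can be made to err in all these cells in a single run.

\begin{theorem}\label{lower}
Every TAS with at most $t$ tile types has a terminal assembly $\alpha$ with
\[
\liminf_{n\to\infty}\frac{|(\dom\alpha\,\triangle\,\bS)_{\le n}|}{|\bS_{\le n}|}\ge\frac19\,(t+1)^{-\log3}.
\]
\end{theorem}

\begin{proof}
At temperature 0 every terminal assembly covers $\Z^2$, so assume $\tau\ge1$. Let $s=2^{j-1}$ be the least power of 2 exceeding $t+1$. In this proof a cell is a $j$-cell of $\bS$ that misses the seed, and we use coordinates relative to its lower left corner. Note that $(s,s)\notin S_j$.

Grow an assembly as follows. An ordinary step fills a frontier location that has waited longest. If that location is in a cell whose point $(s,s)$ is empty but can now be tiled by attachments within the cell, we make those attachments before the next ordinary step. The result $\alpha$ is terminal.

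Suppose that $\dom\alpha$ agrees with $\bS$ on some cell. Then all tiles of this cell were placed by ordinary steps. Let $\vec v_i=(s,i)$. The subtree of $S_j$ rooted at $\vec v_1$ satisfies $x\ge s$, $y\ge1$, and $x+y<2s$, so it avoids the boundary of the cell. It is thus joined to the rest of $\dom\alpha$ only by the edge $\vec v_0\vec v_1$. Hence, for $1\le i<s$, the only tiled neighbor of $\vec v_i$ at the time of its placement was $\vec v_{i-1}$, and their bond has strength at least $\tau$.

Since $s-1>t$, there are $1\le i<i'<s$ with $\alpha(\vec v_i)=\alpha(\vec v_{i'})$. Just after $\vec v_{i'}$ was tiled, the points $\vec v_{i'+1},\ldots,\vec v_s$ were empty, and they could be tiled by repeating $\alpha(\vec v_{i+1}),\ldots,\alpha(\vec v_{i'})$ periodically. Our rule would then have tiled $(s,s)$, a contradiction.

So every cell contains an error. By Observation~\ref{cells}, the limit inferior is at least $3^{-j}=(2s)^{-\log3}$, and $2s\le4(t+1)$.
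\end{proof}

\section{The Scaffold of a Fractal}

Throughout this section, $F$ is a discrete self-similar fractal with $d>1$, that is, with $g>c$. We obtain its scaffold as the fixed point of a substitution on circuits. Each arc has two channels. The first tells a point its position in its block and the type of that block, and the second relays messages for higher levels. This scheme is adapted from \cite{Becker,BHP} and is related to the fixed-point tilings of \cite{DRS}. What we add is a second, sparse kind of block, which fills the places where $F$ is absent and is too thin to affect the order of growth.

\subsection{Gates and Layouts}

We use a constant symbol $m_0$ and the unary operation symbols $\mathrm{id}$, $\step_{\vec u}$, $\enter_{\vec u,1}$, and $\enter_{\vec u,2}$, for $\vec u\in U_2$. The symbol $\mathrm{id}$ denotes the identity. The others are interpreted in subsection 4.2.

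\begin{definition}
An \emph{ordinary gate} has a set $I$ of input sides, consisting of one side or of two perpendicular sides, and a disjoint set $J$ of output sides. For each of the channels 1 and 2 of each output side, it names a channel of an input side and an operation to apply to the value received there. The \emph{root gate} has $I=\emptyset$ and $J=\{(1,0)\}$. It emits $\step_{(1,0)}(m_0)$ on channel 1 and $m_0$ on channel 2.
\end{definition}

There are finitely many gates. We imitate each of them in a square $[b]^2$. Each side $\vec u$ of the square has two distinguished points $\port(\vec u,1)$ and $\port(\vec u,2)$, with $\port(\vec u,j)$ directly opposite $\port(-\vec u,j)$.

\begin{definition}
A \emph{layout} of a gate $\gamma$ is a placement of gates on a subset of $[b]^2$ such that, within the square, output sides and input sides face each other in pairs, the resulting arcs form no directed cycle, and the following hold.
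\begin{enumerate}
\item[(L1)] Arcs enter the square exactly at the ports on the input sides of $\gamma$, and leave it exactly at the ports on the output sides of $\gamma$.
\item[(L2)] Suppose that $\gamma$, on receiving values $x_{\vec u,j}$ on channel $j$ of side $\vec u$, emits values $y_{\vec u,j}$. If the arcs entering at the points $\port(\vec u,j)$ carry $x_{\vec u,j}$ on channel 2, then the arc leaving at $\port(\vec u,j)$ carries $y_{\vec u,j}$ on channel 2 and $\enter_{\vec u,j}(y_{\vec u,1})$ on channel 1. This holds for every interpretation of the symbols.
\item[(L3)] Channel 1 of an arc with direction $\vec u$ inside the square carries $\step_{\vec u}(m)$. Here $m$ is the value on channel 1 of an arc entering its tail, or $m_0$ if the tail holds the root gate.
\item[(L4)] The root gate occurs only if $\gamma$ is the root gate, and then it occurs exactly at $(0,0)$.
\end{enumerate}
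\end{definition}

\begin{lemma}\label{layout}
There is a constant $b_0$ such that, for every $b\ge b_0$ and a suitable choice of ports, every gate has a \emph{sparse} layout with at most $2b_0b$ points and a \emph{full} layout occupying all of $[b]^2$.
\end{lemma}

\begin{proof}
We first arrange (L2) in a plane drawing, using channel 2. The entrance ports of $\gamma$ are consecutive around the square. Deform the square so that they lie on its bottom edge and the exit ports lie on its top edge. If $\gamma$ is the root gate, a root gate takes the place of the entrance ports.

Each output side $\vec u$ requires three deliveries: $y_{\vec u,1}$ to each of its two ports, and $y_{\vec u,2}$ to its second port. Each delivered value arises from one entering value by one operation. From each entrance whose value is needed, draw an upward stem followed by an upward binary tree of copying nodes, with one leaf for each delivery that needs the value. Let the leaf apply the operation, and join it to its exit port by an upward curve. Put these curves in general position, and make each crossing a node that passes both values straight across. Each exit port now receives the values from which it computes the two channels required by (L2).

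This plane graph is acyclic, since all edges go up. Its degrees are at most 4, and the two edges entering a crossing are consecutive around it. Redraw it in the unit square, with ports at one third and two thirds of each side, as follows. Replace a neighborhood of each node by a small axis-parallel cross, and approximate the rest of each edge by a staircase, keeping all coordinates rational. Wherever two edges enter a node, let them be perpendicular. Put the root gate, if present, at the lower left corner with its edge leaving eastward.

Scale the finitely many drawings by a common denominator $b_0-1$, and put copying gates at the remaining lattice points of the edges. For $b>b_0$, insert $b-b_0$ columns before the last column and $b-b_0$ rows before the last row, and lengthen the arcs that cross them. At most $b_0^2+2b_0(b-b_0)\le2b_0b$ points are used. Defining channel 1 of the internal arcs by (L3) gives the sparse layout.

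For the full layout, repeatedly choose an empty point adjacent to an ordinary gate, and attach it to that gate by a new arc. Channel 1 of this arc obeys (L3), and channel 2 copies any input. This fills the square, because $[b]^2-\{(0,0)\}$ is connected.
\end{proof}

\subsection{Self-Assembly of the Scaffold}

A coloring $\chi$ of $F$ with finitely many colors is \emph{hereditary} if, for $\vec q\in F$ and $\vec v\in G$, the pair $(\chi(\vec q),\vec v)$ determines $\chi(c\vec q+\vec v)$. In a circuit, the \emph{profile} of a point $\vec q$ records the sides of its incoming arcs, the sides of its outgoing arcs, whether $\vec q\in F$, and, if so, $\chi(\vec q)$.

\begin{theorem}\label{scaffold}
For every hereditary coloring of $F$, there is a self-describing circuit of finite complexity on a set $Y$ such that
\begin{enumerate}
\item $F\subseteq Y\subseteq\N^2$ and $|Y_{\le n}|=O(n^d)$, and
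\item the label of each arc determines the profiles of both its ends.
\end{enumerate}
In particular, $F$ has a strictly self-assembling superset of the same zeta-dimension.
\end{theorem}

\begin{proof}
Since $g>c$, we can choose $b=c^r\ge b_0$ with $2b_0b\le g^r/2$. A \emph{state} is a gate together with either a color or the mark ``blank.'' Define a substitution $\theta$ from states to arrangements of states in $[b]^2$. A blank state is replaced by the sparse layout of its gate, with all points blank. A state of color $\chi(\vec q)$ is replaced by the full layout of its gate, where each $\vec v\in F_r$ has color $\chi(b\vec q+\vec v)$ and the other points are blank. This is well defined because $\chi$ is hereditary.

Let $s_0$ be the root gate with the color of the origin, and let $Y_n=\theta^n(s_0)$. By (L4), $Y_{n+1}$ extends $Y_n$, and the union $Y$ satisfies $\theta(Y)=Y$. By (L1), input and output sides match throughout $Y$, and no arc enters $Y_n$ from outside. A cycle in $Y_{n+1}$ would either lie in one layout or project to a closed walk in $Y_n$, so every $Y_n$ is acyclic. Thus (C1) holds, and (C2) follows from (L4).

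The colored points of $Y_n$ are exactly those of $F_{rn}$, colored by $\chi$. The number $a_n$ of blank points satisfies $a_0=0$ and
\[
a_{n+1}\le \tfrac12 g^ra_n+b^2g^{rn}.
\]
Hence $a_n\le2b^2g^{r(n-1)}$. Since $Y_n$ is the part of $Y$ in $[b^n]^2$, this proves (1).

We now interpret the symbols. A value is a pair $(s,\vec v)$, where $s$ is a state and $\vec v\in[b]^2$. Let
\begin{gather*}
m_0=(s_0,(0,0)),\qquad
\step_{\vec u}(s,\vec v)=(s,(\vec v+\vec u)\bmod b),\\
\enter_{\vec u,j}(s,\vec v)=(\theta(s)(\vec v),\port(-\vec u,j)),
\end{gather*}
where the last value is arbitrary if $\theta(s)$ has no state at $\vec v$. By (C1), the gates assign unique values $\val_1(e)$ and $\val_2(e)$ to the channels of every arc $e$ of $Y$.

An arc $e$ with direction $\vec u$ is replaced in $\theta(Y)=Y$ by two arcs $e_1$ and $e_2$, one at each port. Induction along the arcs, using (L2), gives
\begin{equation}\tag{4.1}
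\val_2(e_j)=\val_j(e),\qquad \val_1(e_j)=\enter_{\vec u,j}(\val_1(e)).
\end{equation}
The \emph{address} of a point $b\vec q+\vec v\in Y$, where $\vec v\in[b]^2$, is the pair $(s,\vec v)$ in which $s$ is the state at $\vec q$. It determines the state of the point, which is $\theta(s)(\vec v)$.

We claim that $\val_1(e)$ is always the address of the head of $e$. This is true of the one arc with tail in $Y_0$. Assume it for all arcs with tails in $Y_n$, and let $\vec q\in Y_n$. All arcs entering or leaving $\vec q$ have their tails in $Y_n$. By (4.1), the claim holds for all arcs entering or leaving the square $b\vec q+[b]^2$. By (L3) and induction along the acyclic layout, it holds for the arcs inside that square. It therefore holds for all arcs with tails in $Y_{n+1}$, and the claim follows.

Label each arc with its two values and the state of its tail. There are finitely many labels, and by the claim each also determines the state of the head. This gives (2) and (D2). It also gives (D1), since a state and the values entering it determine the values leaving it.
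\end{proof}

\subsection{Approximation of Connected Fractals}

Magnifying the scaffold turns its arcs into lines, whose length is negligible beside the size of a stage of $F$. This gives our first positive result.

\begin{theorem}\label{general}
Let $A\subseteq\Z^2$ be infinite and connected, with $\delta(A,F)<\infty$. For all sufficiently large $t$, some set $X$ with
\[
\delta(X,F)\le\delta(A,F)+O\left(t^{-(1-1/d)}\right)
\]
strictly self-assembles in a simple TAS with at most $t$ tile types. If $F\subseteq A$, then $F\subseteq X$.
\end{theorem}

\begin{proof}
Fix $k$, and let $N=c^k$ and $\eta=\delta(A,F)$. By Observation~\ref{cells}, some $k$-cell contains at most $\eta g^k$ points of $A\triangle F$. Let $P\subseteq[N]^2$ be the translate of the part of $A$ in this cell, together with the boundary of $[N]^2$. Then $P$ is connected and $|P\triangle F_k|\le\eta g^k+4N$. If $F\subseteq A$, then $F_k\subseteq P$.

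Take $Y$ from Theorem~\ref{scaffold}, with one color. Replace each arc from $\vec q$ to $\vec q\,'$ by the straight path from $N\vec q$ to $N\vec q\,'$. Label the arcs of this path with the original label and direction and their positions along the path. For $\vec q\in F$, the points used so far in $N\vec q+[N]^2$ form a nonempty subset of its boundary, determined by the profile of $\vec q$. Attach the other points of $N\vec q+P$ by a forest directed away from this subset, chosen according to the profile alone. Label each forest arc with the profile and the position of its head in the square. By Theorem~\ref{scaffold}(2), the result is a self-describing circuit on a set $X$, of complexity $O(N+|P|)=O(g^k)$.

The square $N\vec q+[N]^2$ contains at most $\eta g^k+4N$ errors if $\vec q\in F$, at most $2N$ if $\vec q\in Y-F$, and none otherwise. Since $|Y_{\le n/N}|=O(n^d/g^k)$ for $n\ge N$, Observation~\ref{cells} gives $\delta(X,F)\le\eta+O((c/g)^k)$. Now choose $g^k=\Theta(t)$ and apply Lemma~\ref{circuit}.
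\end{proof}

Every strictly self-assembling set is connected, and every finite set has the same relative error as a single tile. We thus have the following.

\begin{corollary}
The infimum of $\delta(X,F)$ over strictly self-assembling sets $X$ equals its infimum over all connected sets $X$. If $F$ is connected, then $t$ tile types suffice for a superset of $F$ with relative error $O(t^{-(1-1/d)})$.
\end{corollary}

\section{Optimal Approximate Self-Assembly of $\bS$}

In this section we match the bound of Theorem~\ref{lower}. Fix $k\ge3$, and let
\[
K=3k,\qquad N=2^K=8^k.
\]
All implied constants are independent of $k$. Subsections 5.1 and 5.2 build the stage $S_K$, which has $27^k$ points, with $O(2^k)$ tile types and $O(9^k)$ extra tiles. Subsection 5.3 builds wires of length about $N$ with $O(k8^k)$ tiles. Subsection 5.4 uses these wires to arrange copies of $S_K$ on a scaffold.

\subsection{Block Decomposition of $S_K$}

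A \emph{block} is a word $B$ of length at most $K$ over $\{\lo,\lx,\ly\}$, and its \emph{level} is $\ell(B)=K-|B|$. It names the triangle $\vec p(B)+S_{\ell(B)}$. Here the empty word has $\vec p=(0,0)$ and, with $s=2^{\ell(B)-1}$, the \emph{children} of $B$ have
\[
\vec p(B\lo)=\vec p(B),\qquad \vec p(B\lx)=\vec p(B)+(s,0),\qquad \vec p(B\ly)=\vec p(B)+(0,s).
\]

For a letter $a$, the \emph{wall} $W_a(B)$ is the prefix of $B$ that precedes the last occurrence of $a$. If $a$ does not occur, $W_a(B)$ is a special symbol $\top$ of level $K+1$. Intuitively, $W_\lx(B)$, $W_\ly(B)$, and $W_\lo(B)$ are the blocks whose central holes border the left side, the bottom side, and the hypotenuse of $B$. Information about a block will circulate around its central hole, much as each level of a hierarchical tiling has its own skeleton in \cite{GS}.

\begin{definition}
Let $B$ be a block, and write $h(B)=\ell(W_\lo(B))$.
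\begin{enumerate}
\item The letter $\kind(B)$ is the last letter of $B$ other than $\lo$, or $\lx$ if there is none. We set $\kind(\top)=\lx$.
\item The \emph{weight} $z(B)$ is defined recursively by $z(\top)=0$ and
\[
z(B)=\left\lfloor\tfrac12\max\{|\ell(B)-k|,\ |h(B)-k|,\ Z(B)\}\right\rfloor,
\quad\text{where } Z(B)=\max_a z(W_a(B)).
\]
\item The \emph{signature} $\sig(B)$ consists of $\ell(B)$, $h(B)$, the weights of the three walls of $B$, the letter $\kind(W_\lo(B))$, and the list of the letters occurring in $B$ in the order of their last occurrences. We set $\sig(\top)=\top$.
\end{enumerate}
\end{definition}

\begin{observation}\label{sig}
\leavevmode
\begin{enumerate}
\item The signature of $B$ determines $z(B)$, $Z(B)$, $\kind(B)$, and the signature of each child of $B$.
\item Every weight is at most $k$.
\item The blocks of weight at most $z$ have $O((z+1)^5)$ distinct signatures.
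\end{enumerate}
\end{observation}

Part (1) holds because $W_a(Ba)=B$, while the other two walls of $Ba$ are those of $B$. Part (2) follows by induction, since all levels lie between 0 and $3k+1$. For part (3), each of the five integers in such a signature is within $2z+1$ of $k$ or of 0.

\begin{construction}
Begin with the empty word. Whenever a current block $B$ satisfies
\[
Z(B)>3(k-\ell(B)),
\]
\emph{split} it, that is, replace it by its three children. The blocks that remain are the \emph{leaves}.
\end{construction}

By Observation~\ref{sig}(2), a split block has level greater than $2k/3$, so every leaf has level at least 2. The triangles named by the leaves partition $S_K$, and each leaf $L$ satisfies
\begin{equation}\tag{5.1}
\ell(L)\le k-Z(L)/3.
\end{equation}
We will spend one extra tile on each split block.

\begin{lemma}\label{splits}
At most $217\cdot9^k$ blocks are split.
\end{lemma}

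\begin{proof}
Let $0\le r\le k$, $m=3r$, and $q=3(2/3)^m$. Let $B$ be a uniformly random block of level $k-r$. We claim that
\[
\Pr[Z(B)>m]\le8q=24\,(8/27)^r.
\]
We may assume that $q\le1/8$, and hence that $r\ge1$.

If $Z(B)>m$, then $B$ has a wall $C_1$ with $z(C_1)>m$. Suppose that we have found $C_i$ with $z(C_i)>2^{i-1}m$. Then $C_i\ne\top$, and one of the three terms defining $z(C_i)$ exceeds $2^im$. If $Z(C_i)$ does, choose a wall $C_{i+1}$ of $C_i$ with $z(C_{i+1})>2^im$, and continue. Levels increase along this chain, so it stops at some $C_i$ for which $|\ell(C_i)-k|$ or $|h(C_i)-k|$ exceeds $2^im$. Since $h(C_i)>\ell(C_i)\ge k-r$, this forces $h(C_i)>k+2^im$. Putting $C_{i+1}=W_\lo(C_i)$, we have passed to a wall $i+1$ times and reached a level greater than $\ell(B)+2^im$. In particular, $|B|\ge2^im$.

Cut the last $2^im$ letters of $B$ into $2^i$ pieces of length $m$. Call a piece \emph{complete} if it contains all three letters. Passing to a wall deletes letters from the right, and stops as soon as a specified letter has been deleted. By induction, $j$ such passages delete nothing to the left of the $j^{\text{th}}$ complete piece from the right. If there were $i+1$ complete pieces, we would therefore have $\ell(C_{i+1})\le\ell(B)+2^im$. So at least $2^i-i\ge2^{i-1}$ pieces are incomplete.

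The pieces are independent, and each is incomplete with probability at most $q$. Summing over the possible values of $i$ gives
\[
\Pr[Z(B)>m]\le\sum_{i\ge1}2^{2^i}q^{2^{i-1}}=\sum_{i\ge1}(4q)^{2^{i-1}}\le8q,
\]
as claimed. There are $3^{2k+r}$ blocks of level $k-r$, and fewer than $9^k$ blocks of level greater than $k$. The number of split blocks is thus at most
\[
9^k+24\cdot9^k\sum_{r\ge0}(8/9)^r=217\cdot9^k.\qedhere
\]
\end{proof}

\subsection{Self-Assembly of the Stage $S_K$}

The \emph{hub} of a leaf $L$ is the point $\vec p(L)$. By Observation~\ref{tree}, the rest of its triangle consists of a horizontal leg, a vertical leg, and bars.

Let $B$ be a split block, and let $a,a',a''$ be the three letters in some order. There is exactly one leaf of the form $Ba(a')^i$ and exactly one of the form $Ba'a^j$, with $i,j\ge0$. We join them by a \emph{contact}, whose \emph{message} is
\[
\left(\{a,a'\},\ \sig(B),\ \sig(W_{a''}(B))\right).
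\]
We call this the \emph{$a'$-contact} of the leaf $L=Ba(a')^i$. Thus a leaf has one $a'$-contact for each letter $a'$ of which it is not a power. Since $W_a(L)=B$ and $W_{a''}(L)=W_{a''}(B)$, we have the following.

\begin{observation}\label{walls}
The signatures in the message of the $a'$-contact of $L$ are those of the two walls of $L$ indexed by the letters other than $a'$.
\end{observation}

\begin{construction}\label{stage}
For each split block $B$, with $s=2^{\ell(B)-1}$, realize its three contacts as directed paths between hubs.
\begin{enumerate}
\item The $\{\lo,\lx\}$ contact runs from the hub of the leaf $B\lo\lx^i$ along its horizontal leg, and one step further to $\vec p(B\lx)$, which is the hub of the leaf $B\lx\lo^j$. The $\{\lo,\ly\}$ contact is symmetric.
\item The $\{\lx,\ly\}$ contact uses the horizontal leg of the leaf $B\ly\lx^i$, which ends at $\vec p(B)+(s-1,s)$, and the vertical leg of the leaf $B\lx\ly^j$, which ends at $\vec p(B)+(s,s-1)$. These ends are joined through the \emph{elbow} $\vec p(B)+(s-1,s-1)$. The path is directed into the child $B\kappa$, where $\kappa=\kind(W_\lo(B))$.
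\end{enumerate}
Label each arc of a contact with its message and its position along the path.

Two legs belong to no contact, namely those ending at the \emph{tips} $(N-1,0)$ and $(0,N-1)$. Direct these \emph{outer legs} toward the tips, and give each of their arcs a label used nowhere else.

Direct every bar away from the point that carries it. Label the arc entering a point of a bar with its direction and the number of points of the bar that remain, counting that point.
\end{construction}

The elbow of $B$ lies in the central hole of $B$. Elbows are distinct, since $B\lo$ is the block of least level whose bounding square contains the elbow of $B$. All points used satisfy $x+y\le N-1$.

\begin{lemma}\label{stagelemma}
Construction~\ref{stage} is a self-describing circuit of complexity $O(2^k)$. Its points are those of $S_K$ and at most $217\cdot9^k$ others.
\end{lemma}

\begin{proof}
The last assertion is Lemma~\ref{splits}.

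\emph{Conditions (C1) and (C2).} The $\lo$-contact of a leaf $L$ is always incoming. Let $\kappa=\kind(W_\lo(L))$, and let $\bar\kappa$ be the other member of $\{\lx,\ly\}$. A further contact enters $L$ exactly when
\begin{equation}\tag{5.2}
L=B\kappa\bar\kappa^{\,i}\quad\text{for some $B$ and some $i\ge0$},
\end{equation}
and it is then the $\bar\kappa$-contact. So the origin, which is the hub of the leaf that is a power of $\lo$, has in-degree 0, and every other hub has in-degree 1 or 2. All remaining points have in-degree 1.

Suppose that there were a directed cycle, and let $B$ be the longest common prefix of the leaves it visits. The cycle could pass between children of $B$ only along the three contacts of $B$. But two of these leave $B\lo$, and the third joins $B\lx$ and $B\ly$ in one direction only. So there is no cycle.

\emph{Condition (D2).} By Observation~\ref{sig}(1), $\sig(B)$ determines the signatures of all extensions of $B$, and which of them are split. The message of a contact therefore determines its direction, the signatures of both its leaves, and the shape of its path. The signature of a leaf determines whether (5.2) holds. This gives (D2).

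\emph{Condition (D1).} At an interior point of a contact, the input determines the next arc. It also determines the position of the point on its leg, and hence the bar that it carries. The points of the outer legs have inputs that occur nowhere else. At the $m^{\text{th}}$ point of a bar of $2^j-1$ points, the incoming label records $2^j-m$. This determines the output, because $\rho(2^j-m)=\rho(m)$.

It remains to consider the hub of a leaf $L$, other than the origin. Its input determines $\sig(L)$. This signature determines which legs are outer, which contacts are outgoing, and the pair of letters belonging to each contact. By Observation~\ref{walls}, it suffices to show that the input determines the signatures of all three walls of $L$. If two contacts enter $L$, that observation gives all three.

Suppose that only the $\lo$-contact enters $L$. It gives $\sig(W_\lx(L))$ and $\sig(W_\ly(L))$, and we must find $\sig(C)$ for $C=W_\lo(L)$. From $\sig(L)$ we know $\ell(C)$ and $\kappa=\kind(C)$. If $\ell(C)=K+1$, then $C=\top$. Otherwise $L=C\lo w$ with $w\in\{\lx,\ly\}^*$. Since (5.2) fails, $\kappa$ does not occur in $w$. Hence $W_\kappa(C)$ equals the wall $D=W_\kappa(L)$, whose signature we know. By the definition of $\kind(C)$, either $D=\top$ and $C=\lo^j$, or $C=D\kappa\lo^j$. In both cases $j$ is determined by the levels, and Observation~\ref{sig}(1) yields $\sig(C)$.

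\emph{Complexity.} Leaves have level at most $k$, so the bars and outer legs use $O(2^k)$ labels. Consider a contact, and let $z$ be the larger weight of the two walls in its message. Both its leaves $L$ have $Z(L)\ge z$, so by (5.1) its path has at most $2^{k+1-z/3}$ arcs. By Observation~\ref{sig}(3), there are $O((z+1)^{10})$ messages with this value of $z$. The contacts therefore use
\[
O\Bigl(2^k\sum_{z\ge0}(z+1)^{10}\,2^{-z/3}\Bigr)=O(2^k)
\]
labels. This bounds the number of inputs with one arc. An input with two arcs is determined by two messages. As weights are at most $k$, there are $O(k^{20})=O(2^k)$ such inputs.
\end{proof}

\subsection{Self-Assembly of the Wires}

A wire of length $N$ is too long to have a separate tile type for each position. We measure its length with the zig-zag counter of \cite{RotWin00}, in the following form.

\begin{lemma}\label{counter}
There is a self-describing circuit of complexity $O(K)$ on $[N-4K]\times[K]$ in which the point $(N-4K-1,0)$ has an input that occurs nowhere else.
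\end{lemma}

\begin{proof}
Let $M=N/2-2K$, and number the columns $1,\ldots,2M$. Arcs run up the odd columns, down the even columns, and east from every point outside the last column. Each label records the row of its head, and whether the head lies in the first column, another odd column, or an even column. This gives (C1), (C2), and (D2).

In row $j$, the eastward arcs leaving columns $2i-1$ and $2i$ carry bit $j$ of $M-i$. The upward arcs of column $2i-1$ carry the borrow in the subtraction of 1 from $M-i+1$, and whether all bits of $M-i$ produced so far are 0. The top eastward arc leaving column $2i-1$, and the downward arcs of column $2i$, carry whether $M-i=0$. In the first column the bits of $M$ are determined by the row. Thus every input determines its output, and the points of the last column know that it is the last. There are $O(1)$ inputs for each row.
\end{proof}

\subsection{Proof of Correctness}

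We now combine the three circuits to obtain our main theorem.

\begin{theorem}\label{main}
For all sufficiently large $t$, there is a set $X\supseteq\bS$ with $\delta(X,\bS)=O(t^{-\log3})$ that strictly self-assembles in a simple TAS with at most $t$ tile types.
\end{theorem}

\begin{proof}
Color each $\vec q\in\bS$ with two bits, telling whether $\vec q+(1,0)$ and $\vec q+(0,1)$ are in $\bS$. If $\vec q$ has color $(i,j)$, then $2\vec q$, $2\vec q+(1,0)$, and $2\vec q+(0,1)$ have colors $(1,1)$, $(i,0)$, and $(0,j)$. So the coloring is hereditary. Let $Y$ be the scaffold given by Theorem~\ref{scaffold}, which does not depend on $k$. To each $\vec q\in Y$ assign the square $N\vec q+[N]^2$, and call its upper right point its \emph{junction}. We build a circuit in five steps.
\begin{enumerate}
\item Replace each arc of $Y$ by a straight \emph{wire} between junctions. The interior of this wire lies in the top row or right column of one of the two squares. Its \emph{tag} is the label and direction of the arc.

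\item If $\vec q\in\bS$ has no arc on its west side, run a dead-end wire from its junction along the top row of its square. If it has no arc on its south side, do the same along the right column. The tag of such a wire is its direction and the profile of $\vec q$. Now both tips of $N\vec q+S_K$ lie on wires, for every $\vec q\in\bS$.

\item For each $\vec q\in\bS$, add the circuit of Lemma~\ref{stagelemma}, translated by $N\vec q$, without the two arcs that enter its tips. If $\vec q+(1,0)\in\bS$, add an arc labeled ``start'' going east from the tip $N\vec q+(N-1,0)$. If $\vec q+(0,1)\in\bS$, add one going north from the other tip.

\item In the square at the origin, give the copy of the stage circuit its own set of labels, and restore its arc into $(N-1,0)$. Reverse the dead-end wire in the right column, so that it leads from this tip to the junction, and give it a new tag.

\item In each horizontal wire, replace the part with $2K\le x<N-2K$, in the coordinates of its square, by a copy of the counter of Lemma~\ref{counter} occupying the rows $N-K\le y<N$. Reflect the counter so that the wire enters at its origin and resumes from its distinguished point. Treat vertical wires symmetrically. Add the tag of the wire to all labels of its counter. Label each of the other $O(K)$ arcs of the wire with the tag and its position.
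\end{enumerate}
Let $X$ be the set of points used. Since $\bS=N\bS+S_K$, we have $\bS\subseteq X$.

Within a square, the stage circuit satisfies $x+y\le N-1$, so it meets the top row and right column only at its tips. The two counters satisfy $x+y\ge N+K$ and are disjoint from each other. Thus there are no unintended overlaps.

By Observation~\ref{tree}, the first point of each stage circuit, other than the one at the origin, receives exactly one start arc. The junction of the square at the origin has in-degree 1, and every other junction has its in-degree from $Y$. So (C2) holds. The stage circuit at the origin receives no arcs from outside, the wires follow the arcs of $Y$ or are dead ends, and no arc leaves any other stage circuit. So (C1) holds.

The input of a junction determines the input and profile of its point of $Y$, and hence the tags of its outgoing wires. A tag determines the profile belonging to the square in which the wire lies, and hence whether a start arc leaves the wire. It also determines the in-degree at the end of the wire. The arcs omitted in step 3, and the arcs that continue a wire after its counter, leave points whose inputs occur nowhere else in their component circuits. Together with Lemmas~\ref{stagelemma} and~\ref{counter}, this gives (D1) and (D2). There are $O(1)$ tags, so the complexity is $O(2^k)+O(K)=O(2^k)$.

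In each square, the points of $X-\bS$ are elbows or lie in the top $K$ rows or the rightmost $K$ columns. Their number is at most
\[
217\cdot9^k+2KN=217\cdot9^k+6k\,8^k=O(9^k).
\]
For $n\ge N$, the number of squares that meet $(\Z^2)_{\le n}$ is $|Y_{\le n/N}|=O(n^{\log3}/27^k)$. Since $|\bS_{\le n}|=\Theta(n^{\log3})$, we obtain $\delta(X,\bS)=O(3^{-k})$. Choose $k$ with $2^k=\Theta(t)$ so that the complexity is at most $t$, and apply Lemma~\ref{circuit}.
\end{proof}

Theorems~\ref{lower} and~\ref{main} together give the following.

\begin{corollary}
The infimum of $\delta(X,\bS)$, over all sets $X$ that strictly self-assemble with at most $t$ tile types, is $\Theta(t^{-\log3})$ as $t\to\infty$. This remains true if $X$ is required to contain $\bS$ and the TAS is required to be simple.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Becker} F. Becker, \emph{Strict self-assembly of discrete self-similar fractal shapes}, arXiv:2405.08548, 2024.

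\bibitem{BHP} F. Becker, D. Hader, and M. J. Patitz, \emph{Strict self-assembly of discrete self-similar fractals in the abstract Tile Assembly Model}, Proceedings of SODA 2025, 2387--2466; arXiv:2406.19595.

\bibitem{ZD} D. Doty, X. Gu, J. H. Lutz, E. Mayordomo, and P. Moser, \emph{Zeta-dimension}, Proceedings of MFCS 2005; arXiv:cs/0503052.

\bibitem{DRS} B. Durand, A. Romashchenko, and A. Shen, \emph{Fixed-point tile sets and their applications}, Journal of Computer and System Sciences \textbf{78} (2012).

\bibitem{GS} C. Goodman-Strauss, \emph{Matching rules and substitution tilings}, Annals of Mathematics \textbf{147} (1998).

\bibitem{KS} S. M. Kautz and B. Shutters, \emph{Self-assembling rulers for approximating generalized Sierpinski carpets}, Algorithmica \textbf{67} (2013).

\bibitem{LLS} J. I. Lathrop, J. H. Lutz, and S. M. Summers, \emph{Strict self-assembly of discrete Sierpinski triangles}, Theoretical Computer Science \textbf{410} (2009); arXiv:0903.1818.

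\bibitem{LS} J. H. Lutz and B. Shutters, \emph{Approximate self-assembly of the Sierpinski triangle}, Theory of Computing Systems \textbf{51} (2012); arXiv:1001.2888.

\bibitem{PS} M. J. Patitz and S. M. Summers, \emph{Self-assembly of discrete self-similar fractals}, Natural Computing \textbf{9} (2010); arXiv:0803.1672.

\bibitem{PSsurvey} M. J. Patitz and S. M. Summers, \emph{Self-assembly of infinite structures}, EPTCS \textbf{1} (2009); arXiv:0906.3306.

\bibitem{RoPaWi04} P. W. K. Rothemund, N. Papadakis, and E. Winfree, \emph{Algorithmic self-assembly of DNA Sierpinski triangles}, PLoS Biology \textbf{2} (2004).

\bibitem{RotWin00} P. W. K. Rothemund and E. Winfree, \emph{The program-size complexity of self-assembled squares}, Proceedings of STOC 2000.

\bibitem{Winf98} E. Winfree, \emph{Algorithmic self-assembly of DNA}, Ph.D. thesis, California Institute of Technology, 1998.

\end{thebibliography}

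\end{document}
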